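\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\bfalpha}{\boldsymbol{\alpha}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Badly approximable affine forms]{A short proof that badly approximable
affine forms are hyperplane winning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider systems of affine forms $\qq\mapsto\qq X-\bfalpha$, where $X$ is a
real $m\times n$ matrix and $\bfalpha\in\R^n$. Hussain, Kristensen and Simmons
showed that the badly approximable pairs $(X,\bfalpha)$ form a hyperplane
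winning set, which settled a conjecture of Kleinbock. We give a short proof of
their theorem. The only result it quotes is Minkowski's second theorem. In
particular the homogeneous case is not assumed: it follows from the same
argument, as does the case of any fixed $\bfalpha$.
\end{abstract}

\maketitle

\section{Background and statements of results}

\subsection{Badly approximable affine forms}

Let $m,n\ge1$, and identify the space of real $m\times n$ matrices with
$\R^{mn}$. The set of \emph{badly approximable systems of affine forms} is
\[
\Bad(m,n)=\Big\{(X,\bfalpha)\in\R^{mn}\times\R^n:
\inf_{\qq\in\Z^m\setminus\{\mathbf0\},\ \pp\in\Z^n}
|\qq|^{m/n}\,|\qq X-\bfalpha-\pp|>0\Big\}.
\]
It does not depend on the choice of norms. Its fibers are the sets
\[
\Bad_{\bfalpha}(m,n)=\{X\in\R^{mn}:(X,\bfalpha)\in\Bad(m,n)\}.
\]

Schmidt \cite{Schmidt2} proved that the homogeneous fiber
$\Bad_{\mathbf0}(m,n)$ is winning for the game he had introduced in
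\cite{Schmidt1}. Kleinbock \cite{Kleinbock} showed that $\Bad(m,n)$ has full
Hausdorff dimension, and conjectured that this set and all of its fibers are
winning. The conjecture for the fibers was confirmed by Einsiedler and Tseng
\cite{ET}.

A stronger property, called \emph{hyperplane winning} or hyperplane absolute
winning, was introduced by Broderick, Fishman, Kleinbock, Reich and Weiss
\cite{BFKRW}; we recall it in \S\ref{game}. Broderick, Fishman and Simmons
\cite{BFS} established it for $\Bad_{\mathbf0}(m,n)$, and in the preprint
version of their paper they stated it for every fiber. Hussain, Kristensen and
Simmons \cite{HKS} then treated both the fibers and the whole set, and so
completed the proof of Kleinbock's conjecture. Our purpose is to give a simpler
proof of their result.

\begin{theorem}[\cite{HKS}]\label{main}
For all $m,n\ge1$, the set $\Bad(m,n)$ is hyperplane winning in
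$\R^{mn}\times\R^n$. Moreover, for every $\bfalpha\in\R^n$ the set
$\Bad_{\bfalpha}(m,n)$ is hyperplane winning in $\R^{mn}$.
\end{theorem}

The measure laws and the mixed setting, which are also studied in \cite{HKS},
are not discussed here.

\subsection{Earlier proofs and the present one}

Most of the difficulty of Theorem \ref{main} lies in the homogeneous case, to
which we know of two earlier approaches. The first is that of Schmidt
\cite{Schmidt2}, adapted to the hyperplane game in \cite{BFS}. It alternates
between two systems of inequalities, one for $X$ and one for its transpose, and
excludes their solutions by Cramer's rule and an induction comparing minors of
consecutive orders. The proof in \cite{HKS} combines this with the argument of
\cite{ET} on the space of affine lattices. The second approach is that of
Beresnevich, Nesharim and Yang \cite{BNY}, extended to matrices by Wu
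\cite{Wu}. It uses quantitative nondivergence for fractal measures, estimates
in exterior powers for auxiliary diagonal flows, and the Cantor potential game.
It has the advantage of allowing arbitrary weights, which our argument does
not. Datta and Shao \cite{DS} have treated weighted inhomogeneous
approximation of vectors.

In the proof below, each round of the game comes with a lattice in $\R^{m+n}$,
and Alice makes sure that the span of its first $n$ minimal vectors will be
expanded. This one condition preserves the pair of bounds
\[
\lambda_1\ge\eps^m,\qquad \lambda_{m+n}\le\eps^{-n}
\]
on the successive minima, because by Minkowski's theorem each bound supplies
the slack needed to renew the other. This observation, Lemma \ref{lattice}, is
the source of the simplification. It removes the need for the transposed
system, exterior powers, measures and auxiliary games.

The remaining ideas have been used before. Making a subspace of short vectors
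expand by keeping a determinant away from zero goes back to \cite{Schmidt2}.
Lemma \ref{poly} is a variant of \cite[Lemma 3.9]{FKMS}, and we prove it in
full. The inhomogeneous step, in which at most one point of an affine lattice
has to be avoided, is the idea of \cite{ET}, and it was noticed in \cite{HKS}
that this step needs $\bfalpha$ only approximately. Successive minima are
steered by means of a game, for a different purpose, in \cite{DFSU}.

\medskip

\noindent{\bf Notation.} Put $d=m+n$. Vectors are rows, and $|\cdot|$ is the
Euclidean norm, also on $\R^{mn}$; thus $|\qq X|\le|\qq|\,|X|$. We write
$\xx\in\R^d$ as $(\xx',\xx'')\in\R^m\times\R^n$, and for $Y\in\R^{mn}$ we set
\[
L_Y(\xx)=\xx''+\xx'Y .
\]
If $|Y|\le1$, then the shear $\xx\mapsto(\xx',L_Y(\xx))$ and its inverse have
operator norm at most $2$. A subspace $V\subseteq\R^d$ is
\emph{$c$-transverse to $Y$} if $|L_Y(\xx)|\ge c|\xx|$ for all $\xx\in V$.

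\section{Preliminaries and auxiliary results}

\subsection{The hyperplane game}\label{game}

Let $E$ be a Euclidean space, let $S\subseteq E$, and fix $0<\beta<1$. Bob opens
the game with a closed ball in $E$. Whenever he has played a ball $B$ of radius
$\rho$, Alice \emph{deletes} an affine hyperplane. Bob must answer with a
closed ball inside $B$, of radius at least $\beta\rho$, which is disjoint from
the closed $\beta\rho$-neighbourhood of that hyperplane. Alice wins if Bob is
ever unable to move (which cannot happen for $\beta<1/3$), or if the
intersection of his balls meets $S$. The set $S$ is \emph{hyperplane winning}
if she has a winning strategy for every $\beta$.

We may assume that Bob is always able to move. We say that Alice can
\emph{reach} a ball with some property if she can force Bob's ball to have that
property after finitely many moves, possibly none. She has two basic tactics.

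\begin{itemize}
\item[(D)] \emph{Deleting.} Let $\ell$ be a nonconstant affine function. If the
current radius is $\rho$ and Alice deletes $\{\ell=0\}$, then
$|\ell|\ge\beta\rho|\nabla\ell|$ on the next ball.
\item[(W)] \emph{Waiting.} If the current radius exceeds $\beta r$, where
$r>0$, then Alice can reach a ball with radius in $(\beta r,r]$. Indeed,
deleting a hyperplane through the centre at least halves the radius, and she
stops at the first ball of radius at most $r$.
\end{itemize}

\subsection{Polynomials and transversality}

\begin{lemma}\label{poly}
For every integer $D\ge0$ there is $c_D\in(0,1]$, depending only on $D$,
$\dim E$ and $\beta$, with the following property. If $P$ is a polynomial on
$E$ of degree at most $D$ and the current ball $B$ has radius $\rho$, then
Alice can reach a ball of radius at least $c_D\rho$ on which
$|P|\ge c_D\max_B|P|$.
\end{lemma}

\begin{proof}
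We use induction on $D$, with $c_0=1$. After rescaling, we may assume that $B$
is the unit ball and $\max_B|P|=1$. If $|\nabla P|\le1/4$ on $B$, then
$|P|\ge1/2$ on $B$ and no move is needed. Otherwise the derivative of $P$ along
some unit vector exceeds $1/4$ somewhere on $B$. Put $a=c_{D-1}/4$. By the
inductive hypothesis applied to this derivative, Alice reaches a ball of radius
at least $a$ on which $|\nabla P|\ge a$.

Let $\ell_z$ be the linearization of $P$ at $z$. All norms on the space of
polynomials of degree at most $D$ are equivalent, so there is $M\ge1$,
depending only on $D$ and $\dim E$, such that
\[
|P(y)-\ell_z(y)|\le M|y-z|^2\qquad(y,z\in B).
\]
Put $r=\beta a/(2M)$, so that $r\le a$. Alice waits for a ball of radius
$s\in(\beta r,r]$, with centre $z$ say, and deletes $\{\ell_z=0\}$. The next
ball has radius at least $\beta^2r$, and on it
\[
|P|\ge\beta sa-Ms^2\ge\beta sa/2\ge\beta^2ra/2 .
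\]
Hence $c_D=\beta^2ra/2$ serves in both cases.
\end{proof}

From now on $E=\R^{mn}\times A$, where $A$ is either $\R^n$ or a single point
of $\R^n$. These two choices correspond to the two assertions of Theorem
\ref{main}.

\begin{lemma}\label{transverse}
There is $c\in(0,1]$, depending only on $m$, $n$ and $\beta$, with the
following property. Let $V\subseteq\R^d$ be a subspace of dimension $n$, and
let the current ball have centre $(X_0,\bfalpha_0)$ and radius in
$(\beta\rho,\rho]$. Then Alice can reach a ball of radius at least $c\rho$ such
that $V$ is $c$-transverse to $(X-X_0)/\rho$ for every $(X,\bfalpha)$ in that
ball.
\end{lemma}

\begin{proof}
Let the rows of $(F\ \ G)$ be an orthonormal basis of $V$, where $F$ is
$n\times m$ and $G$ is $n\times n$. In this basis, the restriction of $L_Y$ to
$V$ has matrix $G+FY$.

The polynomial $Y\mapsto\det(G+FY)$ is not identically zero. Indeed, since
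$(F\ \ G)$ has rank $n$, a maximal independent set of columns of $G$ can be
completed to a basis by columns of $F$. Adding these to the remaining columns
of $G$, one to each, gives an invertible matrix of the form $G+FY$. The
matrices $(F\ \ G)$ with orthonormal rows form a compact set, so there is
$b=b(m,n,\beta)>0$ such that
\[
\max_{|Y|\le\beta}|\det(G+FY)|\ge b
\]
for all of them.

Now put $Y=(X-X_0)/\rho$. On the current ball we have $|Y|\le1$, and every
value with $|Y|\le\beta$ is attained. By Lemma \ref{poly}, Alice reaches a ball
of radius at least $c_n\beta\rho$ on which $|\det(G+FY)|\ge c_nb$. All singular
values of $G+FY$ are at most $2$, so the smallest is at least $2^{1-n}c_nb$.
Take $c=c_n\min\{\beta,2^{1-n}b\}$.
\end{proof}

\subsection{Successive minima}

Let $\Lambda\subseteq\R^d$ be a lattice of covolume one. Choose
$\vv_1,\dots,\vv_d$ in turn, with $\vv_i$ a shortest vector of $\Lambda$ outside
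the span of $\vv_1,\dots,\vv_{i-1}$. The lengths
$\lambda_i=\lambda_i(\Lambda)=|\vv_i|$ are the successive minima of $\Lambda$;
that is, $\lambda_i$ is the least $r$ such that $\Lambda$ contains $i$ linearly
independent vectors of length at most $r$. By Minkowski's second theorem
\cite[Chapter VIII]{Cassels}, there is $K\ge1$ depending only on $d$ such that
\begin{equation}\label{minkowski}
K^{-1}\le\lambda_1\lambda_2\cdots\lambda_d\le K .
\end{equation}
Having made such a choice, we put
$V(\Lambda)=\operatorname{span}_{\R}(\vv_1,\dots,\vv_n)$. We call $\Lambda$
\emph{$\eps$-balanced} if
\[
\lambda_1\ge\eps^m\quad\text{and}\quad\lambda_d\le\eps^{-n}.
\]

\begin{lemma}\label{lattice}
Let $0<c\le1$, $R=6/c$ and $0<\eps\le(4nKR^d)^{-1}$. Suppose that $\Lambda$ is
$\eps$-balanced and that $V=V(\Lambda)$ is $c$-transverse to $Y$, where
$|Y|\le1$. Then the image of $\Lambda$ under the linear map
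\begin{equation}\label{T}
T(\xx)=\big(R^{-n}\xx',\,R^mL_Y(\xx)\big)
\end{equation}
is also $\eps$-balanced.
\end{lemma}

\begin{proof}
The map $T$ has determinant one, and
$\frac12R^{-n}|\xx|\le|T(\xx)|\le2R^m|\xx|$ for all $\xx$. By \eqref{minkowski},
\[
K^{-1}\le\lambda_{n+1}^{\,n+1}\,\eps^{-n(m-1)}
\quad\text{and}\quad
\eps^{m(n-1)}\lambda_n^{\,m+1}\le K .
\]
Since $\eps\le1\le K$, taking roots gives
\begin{equation}\label{slack}
\lambda_{n+1}\ge K^{-1}\eps^{m-1}
\quad\text{and}\quad
\lambda_n\le K\eps^{1-n}.
\end{equation}
Each of these gains a factor $\eps$ over the corresponding hypothesis.

\emph{The first minimum.} Let $\xx\in\Lambda$ be nonzero. If $\xx\in V$, then
transversality gives $|T(\xx)|\ge cR^m|\xx|\ge\eps^m$. If $\xx\notin V$, then
$|\xx|\ge\lambda_{n+1}$, and by \eqref{slack},
\[
|T(\xx)|\ge\frac{\eps^{m-1}}{2KR^n}\ge\eps^m .
\]

\emph{The last minimum.} For $j\le n$ we have $|T(\vv_j)|\le2R^m\lambda_n$. Let
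$j>n$. By transversality $L_Y$ maps $V$ bijectively onto $\R^n$, so there is
$\uu_j\in V$ with $L_Y(\uu_j)=L_Y(\vv_j)$, and $|\uu_j|\le2\lambda_d/c$. As
$L_Y$ vanishes at $\vv_j-\uu_j$,
\[
|T(\vv_j-\uu_j)|\le R^{-n}|\vv_j-\uu_j|\le3R^{-n}\lambda_d/c\le\lambda_d/2 .
\]
Rounding the coordinates of $\uu_j$ in the basis $\vv_1,\dots,\vv_n$ gives
$\ww_j\in\Lambda\cap V$ with $|\uu_j-\ww_j|\le n\lambda_n$. Therefore
\[
|T(\vv_j-\ww_j)|\le\lambda_d/2+2nR^m\lambda_n .
\]
The vectors $\vv_1,\dots,\vv_n,\vv_{n+1}-\ww_{n+1},\dots,\vv_d-\ww_d$ of
$\Lambda$ are linearly independent. Hence, by \eqref{slack},
\[
\lambda_d(T(\Lambda))\le\lambda_d/2+2nR^m\lambda_n
\le\big(\tfrac12+2nKR^m\eps\big)\eps^{-n}\le\eps^{-n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We show that Alice wins the game on $E=\R^{mn}\times A$ with target set
$E\cap\Bad(m,n)$. She plays in rounds. In each round she first protects the
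lattice, then deletes at most one further hyperplane to deal with the affine
forms, and then waits.

\subsection{The parameters}

Fix $\beta$, let $c$ be given by Lemma \ref{transverse}, and put $R=6/c$. Let
$B_0$ be Bob's first ball, let $\rho_0$ be its radius, and put
$\rho_k=R^{-dk}\rho_0$. Round $k$ will start from a ball $B_k$ with centre
$(X_k,\bfalpha_k)$ and radius in $(\beta\rho_k,\rho_k]$. To this ball we attach
the lattice of covolume one
\[
\Lambda_k=\big\{\big(\rho_k^{n/d}\qq,\ \rho_k^{-m/d}(\qq X_k-\pp)\big):
\qq\in\Z^m,\ \pp\in\Z^n\big\}.
\]
Choose $0<\eps\le(4nKR^d)^{-1}$ so small that $\Lambda_0$ is $\eps$-balanced.
Then choose $\delta>0$ with $8\delta<\eps^m$ and $\delta<\rho_0^{n/d}$, and put
$Q_k=\delta\rho_k^{-n/d}$. Thus $Q_0<1$ and $Q_{k+1}=R^nQ_k$.

\subsection{The strategy}

Suppose that $\Lambda_k$ is $\eps$-balanced. We claim that Alice can reach a
ball $B_{k+1}$, with radius in $(\beta\rho_{k+1},\rho_{k+1}]$, such that
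$\Lambda_{k+1}$ is $\eps$-balanced and, for all $(X,\bfalpha)\in B_{k+1}$,
\begin{equation}\label{goal}
|\qq X-\bfalpha-\pp|\ge\beta c\rho_k|\qq|
\qquad(\pp\in\Z^n,\ \qq\in\Z^m,\ 0<|\qq|\le Q_k).
\end{equation}

\emph{Step 1.} By Lemma \ref{transverse}, Alice reaches a ball of radius at
least $c\rho_k$ on which $V(\Lambda_k)$ is $c$-transverse to $(X-X_k)/\rho_k$.

\emph{Step 2.} Call an integer pair $(\pp,\qq)$ with $0<|\qq|\le Q_k$
\emph{dangerous} if
\[
|\qq X_k-\bfalpha_k-\pp|\le3\rho_k|\qq| .
\]
On $B_k$ the vector $\qq X-\bfalpha$ differs from its value at the centre by at
most $\rho_k|\qq|+\rho_k\le2\rho_k|\qq|$. So the pairs that are not dangerous
satisfy \eqref{goal} on all of $B_k$.

For a dangerous pair, the point
\[
\big(\rho_k^{n/d}\qq,\ \rho_k^{-m/d}(\qq X_k-\bfalpha_k-\pp)\big)
\]
has length at most $4\rho_k^{n/d}|\qq|\le4\delta$. The points coming from two
distinct dangerous pairs would differ by a nonzero vector of $\Lambda_k$ of
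length at most $8\delta<\eps^m$, which is impossible. So there is at most one
dangerous pair. If there is one, the first coordinate of
$\qq X-\bfalpha-\pp$ is an affine function on $E$ whose gradient has length at
least $|\qq|$, and Alice deletes its zero set. By (D), this pair also satisfies
\eqref{goal} on the next ball.

\emph{Step 3.} The radius is now at least $\beta c\rho_k>\beta\rho_{k+1}$. By
(W), Alice reaches a ball $B_{k+1}$ with radius in
$(\beta\rho_{k+1},\rho_{k+1}]$, and \eqref{goal} holds on it. Put
$Y=(X_{k+1}-X_k)/\rho_k$. Then $|Y|\le1$, and $V(\Lambda_k)$ is $c$-transverse
to $Y$ by Step 1. Since
\[
\rho_k^{-m/d}(\qq X_{k+1}-\pp)=\rho_k^{-m/d}(\qq X_k-\pp)+\rho_k^{n/d}\qq Y,
\]
we have $\Lambda_{k+1}=T(\Lambda_k)$ with $T$ as in \eqref{T}. By Lemma
\ref{lattice}, $\Lambda_{k+1}$ is $\eps$-balanced. This proves the claim.

\subsection{The outcome}

By induction, Alice can play every round. The balls $B_k$ shrink to a point
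$(X,\bfalpha)$, which satisfies \eqref{goal} for all $k$. Let $\pp\in\Z^n$ and
$\qq\in\Z^m\setminus\{\mathbf0\}$, and take $k\ge1$ with
$Q_{k-1}<|\qq|\le Q_k$. Then $|\qq|>\delta R^{-n}\rho_k^{-n/d}$, that is,
$\rho_k|\qq|^{d/n}>\delta^{d/n}R^{-d}$. Now \eqref{goal} gives
\[
|\qq|^{m/n}\,|\qq X-\bfalpha-\pp|\ge\beta c\,\rho_k|\qq|^{d/n}
>\beta c\,\delta^{d/n}R^{-d}.
\]
The right-hand side is positive and independent of $\pp$ and $\qq$. Hence
$(X,\bfalpha)\in\Bad(m,n)$, and Alice wins. \qed

\end{document}
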